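# THE SOLITONS OF AFFINE TODA MODELS LIE IN THE ORBIT OF THE VACUUM

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We study the non abelian affine Toda models coupled to matter, with complex fields, for any affine Kac-Moody algebra and any integral gradation. Their solitons have been conjectured to be dressings of a vacuum. We prove this assuming only localization. A solution which approaches a vacuum exponentially in one spacelike wedge lies in the dressing orbit of that vacuum and extends meromorphically to $\mathbb C^2$. We classify all such solutions by compactly supported nilpotent data. If the solution is localized at both ends of space, on vacua with vanishing matter fields, the dressing is rational. The solution is then created by finitely many vertex operators, and its tau-functions truncate at every level. Derivatives of vertex operators may be needed, but for semisimple vacua the products of exponentials of eigenvectors are dense. An $sl(2)$ example shows that stretched exponential decay in a wedge does not give a convergent dressing.

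## 1 Introduction

Solitons are recognized by their behaviour in space-time: they are localized, they move without dispersing, and they survive collisions. The methods which construct them start from something quite different. The Hirota method assumes a finite sum of exponentials [1]. The Zakharov-Shabat method assumes a rational dependence on the spectral parameter [2]. The solitonic specialization assumes a group element made of vertex operators [3]. One would like to know whether the behaviour in space-time forces these algebraic structures.

Ferreira, Miramontes and Sánchez Guillén [4, 5] placed these methods in a common framework, which includes the Toda models coupled to matter of [6]. They dress a vacuum with a constant group element $\rho$. They conjecture that all multi-solitons lie in the resulting orbit, and correspond to

$$\rho=e^{F_1}\cdots e^{F_n},\tag{1.1}$$

where the $F_k$ are eigenvectors of the vacuum Lax operators.

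The standard sine-Gordon solitons were shown to be of this form in [7]. Wider families of Toda solutions were obtained in [8, 9], again starting from a rational ansatz. For the related elliptic problem, the solutions of semisimple finite type lie in the orbit of a vacuum [10].

The results known to us which start from localization concern particular equations. They include the Liouville theorem of Martel and Merle [11], the identification of non dispersive KdV solutions with multi-solitons [12], and the long time asymptotics of real sine-Gordon fields [13]. Hedenmalm [14] has recently proved rigidity theorems for the linear Klein-Gordon equation in a spacelike wedge, and has asked for non linear analogues.

In this paper we prove the orbit conjecture for the Toda models coupled to matter, and determine the form of $\rho$. The hypothesis is suggested by a simple remark. Suppose that a solution consists of lumps with exponential tails and speeds at most $v<1$. On each side it then differs from a vacuum by $O(e^{-c(|x|-v|t|)})$, so it decays exponentially in every spacelike wedge. We assume nothing more. We impose no reality condition, no genericity, no ansatz and no particular time dependence.

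Several of our tools are classical: Levinson's splitting of integral equations [15], the comparison of wave functions normalized at the two ends [16], and the $\bar\partial$ dressing method [17]. The use of unipotent groups to measure the ambiguity of an asymptotic solution comes from the theory of the Stokes phenomenon [18]. Limits of multi-solitons have been described by $\bar\partial$ problems in work on soliton gases [19]. What is new is that decay in a wedge produces such data, and that decay in two wedges reduces them to finitely many poles.

Section 2 introduces the models and the notion of localization. In section 3 we construct dressing transformations locally in the spectral parameter. In section 4 we glue them and classify the solutions localized at one end. Section 5 proves rationality for solutions localized at both ends. Section 6 deals with $\rho$ and the tau-functions, and section 7 with examples.

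## 2 The models and their vacuum solutions

Let $\mathfrak g$ be a complex simple Lie algebra, $G$ its simply connected group, and $\sigma$ an automorphism of order $N$. Put $\zeta=e^{2\pi i/N}$ and let $\mathfrak g_j$ be the eigenspace of $\sigma$ with eigenvalue $\zeta^j$. Every affine algebra $\hat{\mathfrak g}$ with an integral gradation $\mathbf s$ is the central extension of some $\bigoplus_j z^j\mathfrak g_j$ [20, chapter 8]. A function of $z$ is *equivariant* if $f(\zeta z)=\sigma f(z)$. We work in a faithful finite dimensional representation $V$ of $G\rtimes\langle\sigma\rangle$, so that $\sigma$ is a conjugation of matrices.

The fields are $b$, with values in the connected group of $\mathfrak g_0$, and

$$F^\pm=z^{\pm l}E_\pm+\sum_{m=1}^{l-1}z^{\pm m}F^\pm_m,\qquad F^\pm_m\in\mathfrak g_{\pm m},$$

where $E_\pm\in\mathfrak g_{\pm l}$ are constant. With $x_\pm=t\pm x$, we use the coordinates

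$$y_1=-x_+,\qquad y_2=x_-,\qquad |y|\equiv y_1+y_2=-2x .$$

The equations of motion are

$$[\partial_1+U_1,\ \partial_2+U_2]=0,\qquad U_1=bF^+b^{-1},\quad U_2=F^--\partial_2b\,b^{-1}.\tag{2.1}$$

These are the equations of [5, 6] with $\eta=0$. We omit the central field $\nu$, which follows by quadrature. The case $l=1$ gives the abelian and non abelian affine Toda theories.

A *vacuum* is a solution $b=1$, $F^+=\varepsilon_1(z)$, $F^-=\varepsilon_2(z)$, where the coefficients of $\varepsilon_1,\varepsilon_2$ are constant and span an abelian subalgebra $\mathfrak a\subset\mathfrak g$. This covers both types of vacua in [5]. We do not require $\mathfrak a$ to be diagonalizable. The vacuum wave function is

$$\Psi=\exp(-y_1\varepsilon_1-y_2\varepsilon_2).$$

Consider the wedge $W=\{y_1,y_2\ge0\}=\{x\le-|t|\}$, and its translates $W_T=\{y_1,y_2\ge T\}$. A smooth solution on $W$ is *localized on the left with rate* $\kappa>0$ if

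$$b-1,\quad F^+-\varepsilon_1,\quad F^--\varepsilon_2\quad\text{and their first derivatives are }O(e^{-\kappa|y|}).\tag{2.2}$$

Put $q_i=U_i-\varepsilon_i$. The coefficients of $q_1$, $q_2$ and $\partial_2q_1$ are then $O(e^{-\kappa|y|})$. So are those of $\partial_1q_2=\partial_2q_1-[U_1,U_2]$.

A gauge transformation $M$ takes the vacuum to the given solution when

$$\nabla_iM\equiv\partial_iM+U_iM-M\varepsilon_i=0,\qquad i=1,2.\tag{2.3}$$

By (2.1) the operators $\nabla_i$ commute. For fixed $z\in\mathbb C^*$, a $G$-valued solution of (2.3) on $W$ with $M-1=O(e^{-\kappa|y|})$ will be called a *$\kappa$-dressing* at $z$.

We first determine how far such dressings are from being unique. Decompose $\mathfrak g=\bigoplus_\alpha\mathfrak g^\alpha$ into generalized weight spaces of $\mathfrak a$. Put $\omega_i^\alpha(z)=\alpha(\varepsilon_i(z))$ and

$$\mathfrak n_\kappa(z)=\bigoplus\{\mathfrak g^\alpha:\ \operatorname{Re}\omega_1^\alpha(z)\ge\kappa,\ \operatorname{Re}\omega_2^\alpha(z)\ge\kappa\},\qquad\mathfrak n(z)=\bigcup_{\kappa>0}\mathfrak n_\kappa(z).\tag{2.4}$$

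These are subalgebras of nilpotent matrices. The set

$$K_\kappa=\{z:\mathfrak n_\kappa(z)\neq0\}$$

is compact in $\mathbb C^*$, because $\omega_1^\alpha$ vanishes at $0$ and $\omega_2^\alpha$ vanishes at $\infty$.

For $X\in\mathfrak g$, the component of $\Psi X\Psi^{-1}$ in $\mathfrak g^\alpha$ is $e^{-y_1\omega_1^\alpha-y_2\omega_2^\alpha}$ times a polynomial in $y$. Letting $y_1$ and $y_2$ grow separately, we find that in any $W_T$

$$\Psi X\Psi^{-1}=O(e^{-\kappa|y|})\ \Longrightarrow\ X\in\mathfrak n_\kappa(z).\tag{2.5}$$

Conversely, $X\in\mathfrak n_\kappa(z)$ gives decay at every rate $\kappa'<\kappa$, uniformly for bounded $X$ and $z\in K_\kappa$.

If $M$ and $\tilde M$ are two $\kappa$-dressings at $z$, then (2.3) gives $M^{-1}\tilde M=\Psi n\Psi^{-1}$ with $n$ constant. This matrix is near $1$ for large $|y|$, so (2.5) applies to its logarithm. Hence

$$\tilde M=M\,\Psi n\Psi^{-1},\qquad n\in\exp\mathfrak n_\kappa(z).\tag{2.6}$$

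In particular there is at most one $\kappa$-dressing at each $z\notin K_\kappa$.

We also need a way of turning matrix solutions into $G$-valued ones. Let $\mathfrak p$ be the orthogonal complement of $\mathfrak g$ in $\operatorname{End}V$ for the trace form. A matrix near $1$ is uniquely $e^pg$, with $p\in\mathfrak p$ small and $g\in G$ near $1$. Define $\pi(e^pg)=g$. This map is holomorphic, commutes with $\sigma$, and satisfies $\pi(hMh')=h\pi(M)h'$ for $h,h'\in G$ near $1$. Differentiating, we obtain for $\delta=\partial_i$ or $\delta=\bar\partial\equiv\partial/\partial\bar z$, and $X,X'\in\mathfrak g$,

$$\delta M=XM+MX'\ \Longrightarrow\ \delta\,\pi(M)=X\pi(M)+\pi(M)X'.\tag{2.7}$$

## 3 Local dressing transformations

Let a solution be localized on the left with rate $\kappa$, and fix $0<\kappa'<\kappa$. We claim the following.

*Every point $z_0$ of the Riemann sphere has a disc around it on which there is a $\kappa'$-dressing, holomorphic in $z$, with a bound uniform in $z$. On the discs around $0$ and $\infty$ it satisfies*

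$$M(y,0)=1,\qquad M(y,\infty)=b(y).\tag{3.1}$$

Take first $z_0\in\mathbb C^*$. Put $a_i=\operatorname{ad}\varepsilon_i(z)$, acting on $\operatorname{End}V$, and $D_i=\partial_i+a_i$. With $M=1+m$, equation (2.3) reads $D_im=-q_iM$.

Choose $k\in(\kappa',\kappa)$ different from the real parts of all eigenvalues of $a_1(z_0)$ and $a_2(z_0)$. Let $P_i$ be the spectral projector of $a_i$ for the eigenvalues with real part greater than $k$. It projects on a sum of generalized weight spaces of $\mathfrak a$, so it is constant for $z$ in a small disc.

Let $\mathcal B$ be the space of continuous matrix functions on $W_T$ with finite norm $\sup e^{k(|y|-2T)}|f|$. Define

$$(G_1f)(y)=\int_T^{y_1}e^{(u-y_1)a_1}P_1f(u,y_2)\,du-\int_{y_1}^\infty e^{(u-y_1)a_1}(1-P_1)f(u,y_2)\,du,$$

$$(\Pi_1f)(y)=e^{(T-y_1)a_1}P_1f(T,y_2),$$

and define $G_2$ in the same way in the variable $y_2$. By the choice of $k$, these operators are bounded on $\mathcal B$, uniformly in $T$ and in $z$ on the disc. One has

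$$D_1G_1=1,\qquad D_1\Pi_1=0,\qquad\Pi_1G_1=0,\qquad\Pi_1^2=\Pi_1,\tag{3.2}$$

$$f=G_1D_1f+\Pi_1f\qquad\text{if }f,\ D_1f\in\mathcal B.\tag{3.3}$$

The last identity holds because a solution of $D_1f=0$ in $\mathcal B$ takes its values in the range of $P_1$.

Now consider the equation

$$m=-G_1\big(q_1(1+m)\big)-\Pi_1G_2\big(q_2(1+m)\big)\tag{3.4}$$

in the space of functions with $m,\partial_2m\in\mathcal B$. The operators $G_1$ and $\Pi_1$ commute with $\partial_2$, and $\partial_2G_2=1-a_2G_2$ is bounded. The functions $q_1$, $q_2$ and $\partial_2q_1$ have norm $O(e^{-2\kappa T})$ in $\mathcal B$. For large $T$ the right side of (3.4) is therefore a contraction. Its fixed point is small and holomorphic in $z$.

Applying $D_1$ to (3.4) gives $\nabla_1M=0$. To obtain the second equation, put

$$R=\nabla_2M=D_2m+q_2M\in\mathcal B.$$

Applying $\Pi_1$ and then $D_2$ to (3.4) gives $\Pi_1R=0$. The equation $\nabla_1M=0$ shows that the mixed derivative of $M$ exists and is continuous. Thus $\nabla_1R=\nabla_2\nabla_1M=0$, that is, $D_1R=-q_1R$. By (3.3) we get $R=-G_1(q_1R)$, and so $R=0$ for large $T$.

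By (2.7), $\pi(M)$ is a $G$-valued solution with the same decay. Flatness extends it from $W_T$ to $W$ by parallel transport. The transport is over distances at most $T$ in each variable, so Gronwall's inequality applied to $D_im=-q_i(1+m)$ preserves the bound.

For $z_0=0$ we have $P_1=\Pi_1=0$. Equation (3.4) then contains only $\varepsilon_1$ and $q_1$, which are holomorphic at $z=0$. We solve it on $\{y_1\ge T,\ y_2\ge0\}$, prove $R=0$ for each $z\ne0$ as above, apply $\pi$, and extend by transport in $y_1$. All these steps preserve holomorphy at $z=0$. There $q_1=0$, so $M=1$.

For $z_0=\infty$ we exchange the indices $1$ and $2$, using the decay of $\partial_1q_2$. At $z=\infty$ the second equation becomes $\partial_2(b^{-1}M)=0$. Since $b^{-1}M\to1$, we get $M=b$. This proves the claim.

## 4 Localized solutions out of the vacuum

Let $\Theta_+(y)$ and $\Theta_-(y)$ be the germs at $z=0$ and $z=\infty$ of the dressings just constructed. By (2.6) they are unique, and hence equivariant. By (3.1), $\Theta_+$ is generated by positive grades, and $\Theta_-$ by non positive grades.

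Both $\Theta_\pm(y)\Psi\,\Theta_\pm(0)^{-1}$ solve $(\partial_i+U_i)\Phi=0$ and equal $1$ at $y=0$. They are therefore restrictions of one function $\Phi$, holomorphic in $z\in\mathbb C^*$:

$$\Psi(y)\,\Theta_\pm(0)^{-1}=\Theta_\pm(y)^{-1}\,\Phi(y).\tag{4.1}$$

This is the factorization which defines the dressing action of a pair of constant loops, on small circles around $0$ and $\infty$ [7, 10]. In the notation of [5] it is written

$$\Theta_-^{-1}\Theta_+=\Psi\rho\,\Psi^{-1},\qquad\rho=\Theta_-(0)^{-1}\Theta_+(0).$$

We have thus proved the first half of the conjecture.

**Theorem 1.** *Every solution of (2.1) localized on the left lies in the dressing orbit of its vacuum, with convergent dressing series $\Theta_\pm$.*

We now describe exactly which solutions occur. A *datum of rate $\kappa$* is a bounded measurable function $\mu$ with

$$\mu(z)\in\mathfrak n_\kappa(z),\qquad\mu(\zeta z)=\zeta\,\sigma\mu(z).$$

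It is supported in the compact set $K_\kappa$. We associate with it the problem

$$\bar\partial M=M\mu_y,\qquad\mu_y\equiv\Psi\mu\Psi^{-1},\qquad M(y,0)=1,\tag{4.2}$$

for $M$ continuous on the sphere.

**Theorem 2.**

*(a) For any datum of rate $\kappa$, the problem (4.2) has a unique solution for $y$ in some $W_T$. Through (2.3) it defines a solution of (2.1), localized on the left with every rate $\kappa'<\kappa$. The fields extend meromorphically to $y\in\mathbb C^2$.*

*(b) Let a solution be localized on the left with rate $\kappa$. For each $\kappa'<\kappa$ it is given, on the whole of $W$, by a smooth datum of rate $\kappa'$.*

*(c) Two data give the same solution if and only if*

$$\tilde\mu=n^{-1}\mu\,n+n^{-1}\bar\partial n,\tag{4.3}$$

*where $n$ is continuous and equivariant, and $n(z)\in\exp\mathfrak n_{\kappa'}(z)$ for some fixed $\kappa'>0$.*

To prove (a), introduce the Cauchy operator

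$$(\mathcal Cf)(z)=\frac1\pi\int f(w)\Big(\frac1{z-w}+\frac1w\Big)d^2w .$$

It maps bounded functions supported in $K_\kappa$ compactly into continuous functions on the sphere. Its images lie in $W^{1,p}_{\rm loc}$ for all finite $p$, so the product and chain rules apply to them. By Liouville's theorem, (4.2) is equivalent to

$$M=1+\mathcal C(M\mu_y).\tag{4.4}$$

The function $\mu_y$ and its $y$-derivatives are uniformly $O(e^{-\kappa'|y|})$. The Neumann series therefore solves (4.4) uniquely on some $W_T$, and $M-1$ and its $y$-derivatives obey the same bound. Uniqueness shows that $M$ is equivariant. Together with (2.7) it also gives $M=\pi(M)\in G$.

Define

$$U_i=-\partial_i(M\Psi)(M\Psi)^{-1}=M\varepsilon_iM^{-1}-\partial_iM\,M^{-1}.$$

This connection is flat. Since $\bar\partial(M\Psi)=M\Psi\mu$ and $\mu$ does not depend on $y$, we have $\bar\partial U_i=0$ on $\mathbb C^*$. Near $0$ and $\infty$ the function $M$ is holomorphic. Putting $b=M(y,\infty)$, we read off that:

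- $U_1$ vanishes at $0$ and has leading term $z^lbE_+b^{-1}$ at $\infty$;
- $U_2$ equals $-\partial_2b\,b^{-1}$ at $\infty$ and has leading term $z^{-l}E_-$ at $0$.

By equivariance the $U_i$ have the form (2.1). Cauchy's formula on a circle outside $K_\kappa$ gives (2.2) with rate $\kappa'$. Finally, $f\mapsto\mathcal C(f\mu_y)$ is a compact operator depending holomorphically on $y\in\mathbb C^2$. The analytic Fredholm theorem gives the meromorphic continuation.

To prove (b), cover the sphere by finitely many of the discs of section 3, with dressings $M_j$. Take a subordinate smooth partition of unity $\chi_j(z)$. On $W_T$, with $T$ large, put

$$M(y,z)=\pi\Big(\frac1N\sum_{p=0}^{N-1}\sum_j\chi_j(\zeta^pz)\,\sigma^{-p}M_j(y,\zeta^pz)\Big).\tag{4.5}$$

The argument of $\pi$ solves (2.3), because that equation is linear and equivariant. By (2.7), $M$ is an equivariant $\kappa'$-dressing, smooth in $z$. We extend it to $W$ by transport. Outside $K_{\kappa'}$ all the dressings in (4.5) coincide, so $M$ is holomorphic there.

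The derivative $\bar\partial M$ also solves (2.3), and it is $O(e^{-\kappa'|y|})$ because $\sum_j\bar\partial\chi_j=0$. Therefore $M^{-1}\bar\partial M=\Psi\mu\Psi^{-1}$, with $\mu(z)\in\mathfrak g$ independent of $y$. By (2.5), $\mu$ is a datum of rate $\kappa'$.

Thus $M$ solves (4.4) at every $y\in W$. If $f=\mathcal C(f\mu_y)$ at such a point, then $fM^{-1}$ is holomorphic on the sphere and vanishes at $0$, so $f=0$. By the Fredholm alternative, the continuation in (a) is regular on $W$ and equals $M$ there.

For (c), if the two solutions agree, we apply $\bar\partial$ to (2.6) and obtain (4.3). Conversely, if (4.3) holds, then $M\Psi n\Psi^{-1}$ solves the problem for $\tilde\mu$. It equals $M$ near $0$ and $\infty$, so it gives the same fields. This completes the proof.

As a first consequence, take $\varepsilon_1=z^lE_+$ and $\varepsilon_2=z^{-l}E_-$. The particle masses are $m_\alpha=2\sqrt{\alpha(E_+)\alpha(E_-)}$, with $\operatorname{Re}m_\alpha\ge0$. When both real parts in (2.4) are positive, the relation $4\omega_1^\alpha\omega_2^\alpha=m_\alpha^2$ gives

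$$4\operatorname{Re}\omega_1^\alpha\,\operatorname{Re}\omega_2^\alpha\le(\operatorname{Re}m_\alpha)^2 .$$

So $K_\kappa$ is empty for $2\kappa>\max_\alpha\operatorname{Re}m_\alpha$, and a solution localized with such a rate is the vacuum.

## 5 Soliton solutions

In this section $\varepsilon_1=z^lE_+$ and $\varepsilon_2=z^{-l}E_-$, where $E_\pm$ are any commuting elements. For some $\delta>0$, consider the right wedge $W'=\{y_1,y_2\le\delta\}$. It meets $W$ in a square.

We call a smooth solution on $W\cup W'$ a *soliton solution* if two conditions hold. First, it is localized on the left in $W$. Second, in $W'$ it approaches exponentially in $x$, together with its first derivatives, a constant solution

$$b=b_\infty,\qquad F^\pm_m=0,\qquad[E_+',E_-]=0,\quad E'_+\equiv b_\infty E_+b_\infty^{-1}.$$

Nothing is required outside the two wedges, where complex solutions may become singular.

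We call $M$ a *rational dressing* if it has the following properties. It is an equivariant $G$-valued solution of (2.3), rational in $z$, with germs $\Theta_\pm$ at $0$ and $\infty$. Its poles lie on the orbits under $z\mapsto\zeta z$ of fixed points $w_1,\dots,w_n\in\mathbb C^*$, with the $w_k^N$ distinct. Moreover

$$M\,\Psi\,e^{X_k(z)}\,\Psi^{-1}\quad\text{is holomorphic at }w_k,\tag{5.1}$$

where $X_k$ is a meromorphic germ with values in $\mathfrak n(w_k)$, independent of $y$. This definition makes sense for any vacuum.

**Theorem 3.** *Every soliton solution is a rational dressing of the vacuum. Its fields are rational functions of $x$, $t$ and finitely many exponentials of linear forms in $x$ and $t$.*

The set $K_\kappa$ may separate $0$ from $\infty$, and on it the left dressing is not unique. We will use the right end to remove this ambiguity, and so continue $\Theta_+$ along each ray until it reaches $\Theta_-$.

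*The right dressings.* The substitutions

$$y_i\to\delta-y_i,\qquad b\to b\,b_\infty^{-1},\qquad F^+\to-b_\infty F^+b_\infty^{-1},\qquad F^-\to-F^-$$

turn the right end into a left end. Section 3 therefore gives local holomorphic dressings $M'$ on $W'$, relative to

$$\Psi'=\exp(-y_1z^lE'_+-y_2z^{-l}E_-).$$

They obey the analogue of (2.6). The relevant algebra $\mathfrak n'_\kappa(z)$ is the sum of the joint generalized eigenspaces of $z^l\operatorname{ad}E'_+$ and $z^{-l}\operatorname{ad}E_-$ on which both real parts are at most $-\kappa$. We fix a rate $\kappa$ valid for all the local dressings at both ends.

On a disc carrying both $M$ and $M'$, equation (2.3) gives

$$M'(y,z)^{-1}M(y,z)=\Psi'\,S(z)\,\Psi^{-1},\qquad y\in W\cap W',\tag{5.2}$$

where $S$ is holomorphic and $G$-valued.

*The ends of a ray.* Let $H_\pm$ and $H'_+$ be the semisimple parts of $E_\pm$ and $E'_+$. On the disc around $0$, put $y=(0,\delta)$ in (5.2). We see that both $S$ and $\exp(-\delta z^{-l}\operatorname{ad}E_-)S$ are holomorphic at $z=0$.

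On a generalized eigenspace of $\operatorname{ad}E_-$ with eigenvalue $c\ne0$, the second function is $e^{-\delta cz^{-l}}$ times a meromorphic function. It has an essential singularity unless that component of $S$ vanishes. The same argument applies at $\infty$, with $y=(\delta,0)$ and the operator $S\mapsto E'_+S-SE_+$. Thus

$$H_-S=SH_-\quad\text{near }0,\qquad H'_+S=SH_+\quad\text{near }\infty.\tag{5.3}$$

*The groups attached to a ray.* Fix a ray $\arg z=\theta$. The signs of $\operatorname{Re}\omega_i^\alpha$ are constant along it, so $\mathfrak n(z)$ is a constant algebra $\mathfrak n$. Likewise $\bigcup_\kappa\mathfrak n'_\kappa(z)$ is a constant algebra $\mathfrak n'$.

If $\mathfrak g^\alpha\not\subset\mathfrak n$, the compact set where $\mathfrak g^\alpha\subset\mathfrak n_\kappa(z)$ misses the ray. The same holds on the right. Hence on a thin sector around the ray

$$\mathfrak n_\kappa(z)\subset\mathfrak n,\qquad\mathfrak n'_\kappa(z)\subset\mathfrak n'.\tag{5.4}$$

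Put $\mathcal N=\exp\mathfrak n$ and $\mathcal N'=\exp\mathfrak n'$, and let $\mathcal Z$ be the centralizer of $H_-$ in $G$. The real parts of the eigenvalues of $e^{-il\theta}\operatorname{ad}H_-$ define two opposite parabolic subgroups. The groups $\mathcal N$ and $\mathcal N'$ are closed subgroups of their two unipotent radicals, and $\mathcal Z$ is a closed subgroup of their common Levi factor. By the Gauss decomposition, multiplication is an isomorphism of varieties

$$\mathcal N'\times\mathcal Z\times\mathcal N\longrightarrow\Omega\equiv\mathcal N'\mathcal Z\mathcal N,\tag{5.5}$$

and $\Omega$ is Zariski open in its closure $\overline\Omega$.

*Continuation along the ray.* Cover the closed ray by a finite chain of discs, each carrying dressings $M_j$ and $M'_j$. Take the discs at $0$ and $\infty$ so small that the dressings on them are unique, and the others inside the sector. By (2.6) and (5.4), on overlaps

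$$M_j=M_i\Psi n_{ij}\Psi^{-1},\qquad S_j=(n'_{ij})^{-1}S_i\,n_{ij},\qquad n_{ij}\in\mathcal N,\quad n'_{ij}\in\mathcal N'.\tag{5.6}$$

On the first disc $S\in\mathcal Z\subset\Omega$, by (5.3). Suppose that $S_i\in\Omega$ outside a discrete set. By (5.6), the next function $S_j$ lies in $\Omega$ on an open subset of its disc. By the identity theorem it lies in $\overline\Omega$ on the whole disc, and in $\Omega$ outside a discrete set. So on every disc (5.5) gives a unique factorization with meromorphic factors,

$$S_j=n'_j\,h_j\,n_j .$$

Uniqueness and (5.6) give $n_j=n_i\,n_{ij}$. Therefore

$$M^*=M_j\,\Psi\,n_j^{-1}\Psi^{-1}\tag{5.7}$$

does not depend on $j$, and is meromorphic near the closed ray. On the first disc $n_j=1$, so $M^*=\Theta_+$.

On the last disc, (5.3) says that $e^{uH'_+}Se^{-uH_+}=S$ for all $u\in\mathbb C$. The elements $e^{uH_+}$ and $e^{uH'_+}$ belong to $\mathcal Z$, and they normalize $\mathcal N$ and $\mathcal N'$ respectively. Uniqueness in (5.5) then shows that $n_j$ commutes with $H_+$. But $\operatorname{ad}H_+$ is invertible on $\mathfrak n$, by (2.4). Hence $n_j=1$, and $M^*=\Theta_-$ on the last disc.

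*Rationality.* We have continued $\Theta_+$ meromorphically to a sector around each ray, ending always with $\Theta_-$. The continuations agree on overlapping sectors, since they agree near $0$. So $M^*$ is meromorphic on the sphere, and therefore rational. It is equivariant because $\Theta_+$ is. Equation (5.7), for the ray through a pole $w_k$, gives (5.1) with $X_k=\log n_j$.

It remains to find the dependence on $y$. By (4.1), the function $M^*(y)\Psi M^*(0)^{-1}=\Phi(y)$ is holomorphic and invertible on $\mathbb C^*$. So the positions and orders of the poles of $M^*$ do not depend on $y$.

Consider rational matrices $R$ with at most these poles and with $R|_{z=0}=1$. The condition that $R\Psi M^*(0)^{-1}$ be regular on $\mathbb C^*$ is a finite linear system for the partial fraction coefficients of $R$. Its entries are finite sums of polynomials in $y$ times exponentials. Its only solution is $M^*(y)$, because $RM^*(y)^{-1}$ is holomorphic on the sphere. Cramer's rule gives the stated form of the fields on $W$.

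Exchanging the two ends gives such expressions on $W'$. They are the same expressions, since they agree on the square. This proves the theorem. If the solution is smooth on $\mathbb R^2$ and localized in all translates of the two wedges, the expressions hold on the whole plane.

## 6 The tau-functions

We now identify $\rho$ for a rational dressing of any vacuum. Let $L$ be an integrable highest weight representation of $\hat{\mathfrak g}$, of any positive level, and $L^\vee$ its restricted dual. By an operator we mean a bilinear form on $L^\vee\times L$.

For $X\in\mathfrak g$, with components $X_{(j)}\in\mathfrak g_j$, define the vertex operator

$$F_X(w)=N\sum_{j\in\mathbb Z}w^{-j-1}\,z^jX_{(j)} .$$

If $X$ is a joint eigenvector of $\mathfrak a$ with weight $\alpha\ne0$, then

$$[\varepsilon_i,F_X(w)]=\omega_i^\alpha(w)F_X(w).$$

These are the eigenvectors which appear in (1.1). As usual, matrix elements of their products are understood as rational functions of the points $w$.

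We use the following known result. Let $\mathbb V$ be the integrable vacuum module of the untwisted affinization of $\mathfrak g$, at the level of $L$. Attach a copy of $\mathbb V$ to each $w_k$, with loop variable $z-w_k$. Then there is a unique operator $Z(v_1,\dots,v_n)$, multilinear in $v_k\in\mathbb V$, such that $Z(|0\rangle,\dots,|0\rangle)=1$ and

$$Y_\infty Z-ZY_0=\sum_kZ(v_1,\dots,Y_{w_k}v_k,\dots,v_n).\tag{6.1}$$

Here $Y$ is any equivariant rational $\mathfrak g$-valued function with poles only at $0$, $\infty$ and the orbits of the $w_k$, and subscripts denote its Laurent expansions. This is the propagation of vacua, applied to the pairing of $L^\vee$ with $L$. It is proved in [21] for $N=1$, and in [22, Theorem A] for a class of finite groups which includes all cyclic ones.

The operator $Z$ is the product of the fields which correspond to the states $v_k$ [23]. The state $X(z-w)^{-j-1}|0\rangle$ corresponds to $\partial_w^jF_X(w)/j!$, and monomials correspond to normal ordered products. In particular, for nilpotent eigenvectors $X_k$,

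$$Z\big(e^{X_1/(z-w_1)}|0\rangle,\dots,e^{X_n/(z-w_n)}|0\rangle\big)=e^{F_{X_1}(w_1)}\cdots e^{F_{X_n}(w_n)} .\tag{6.2}$$

No normal ordering is needed here, because $F_{X_k}$ has a regular operator product with itself.

For the germs in (5.1), put $v_k=e^{X_k(z)}|0\rangle$. This is a finite sum. Indeed, $\mathfrak n(w_k)$ lies in the nilradical of a Borel subalgebra. So $p$ applications of $X_k(z)$ raise the height of a weight by at least $p$, and raise the degree by at most a constant times $p$. In $\mathbb V$ the squared length of a weight is bounded by a linear function of the degree [20, chapter 12], and this bounds $p$.

**Theorem 4.** *For a rational dressing, and in particular for every soliton solution, put*

$$\rho=Z\big(e^{X_1(z)}|0\rangle,\dots,e^{X_n(z)}|0\rangle\big).\tag{6.3}$$

*In every integrable highest weight representation, each matrix element of $\Psi\rho\Psi^{-1}$ is a finite sum of polynomials in $y$ times exponentials. For $y$ in some $W_T$,*

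$$\Psi\rho\,\Psi^{-1}=\tau(y)\,\Theta_-(y)^{-1}\Theta_+(y),\tag{6.4}$$

*with a non zero scalar $\tau(y)$.*

To prove it, expand $\varepsilon_i$ at $w_k$. These expansions annihilate $|0\rangle$ and do not raise the degree in $\mathbb V$. Also $\mathfrak a$ is orthogonal to $\mathfrak n(w_k)$, so no central term appears in

$$v_k(y)\equiv e^{-y_1\varepsilon_1-y_2\varepsilon_2}\,v_k=g_k(y)|0\rangle,\qquad g_k(y)=\Psi e^{X_k}\Psi^{-1}.$$

This vector moves in a finite dimensional space under a linear flow. It is therefore a finite sum of polynomials times exponentials. It tends to $|0\rangle$ at infinity in $W$.

Put $Z_y=Z(v_1(y),\dots,v_n(y))$. Taking $Y=\varepsilon_i$ in (6.1) gives $\partial_iZ_y=-[\varepsilon_i,Z_y]$, so $Z_y$ is $\Psi\rho\Psi^{-1}$. This proves the truncation.

Take $T$ so large that $Z_y\ne0$ and $b$ is near $1$ on $W_T$. Then $\Theta_+$ acts on $L$, and $\Theta_-$ acts on $L^\vee$ from the right. So $Z'=\Theta_-Z_y\Theta_+^{-1}$ is well defined.

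Let $Y'$ be an equivariant Laurent polynomial, and put $Y=M^{-1}Y'M$. By (5.1), near $w_k$ the function $Y$ is the conjugate by $g_k(y)$ of a regular function. Regular functions annihilate $|0\rangle$, and conjugation in the central extension adds only a scalar. So $Y_{w_k}v_k(y)$ is a multiple of $v_k(y)$. Since $Y_0=\Theta_+^{-1}Y'\Theta_+$ and $Y_\infty=\Theta_-^{-1}Y'\Theta_-$, equation (6.1) gives

$$Y'Z'-Z'Y'=c(Y')\,Z'$$

for a scalar $c(Y')$. The function $c$ is a character of $\hat{\mathfrak g}$, and it vanishes because $\hat{\mathfrak g}=[\hat{\mathfrak g},\hat{\mathfrak g}]$.

Thus $Z'$ commutes with $\hat{\mathfrak g}$. It sends the highest weight vector to a formal sum of singular vectors. As $L$ is irreducible, $Z'$ is a scalar, and (6.4) follows.

Equation (6.4) is the Gauss decomposition from which the fields and tau-functions are read in [4, 5], with $\tau$ as its central factor. The truncation of those tau-functions, at all levels, is thus a consequence of localization.

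When each $X_k(z)$ is a simple pole with an eigenvector as residue, (6.3) reduces to (1.1). This does not always happen, as we will see in section 7. The form (1.1) is nevertheless correct up to limits.

**Theorem 5.** *Suppose that $\mathfrak a$ is diagonalizable. Every solution localized on the left with rate $\kappa$ is a limit of solutions with $\rho$ of the form (1.1). For any given $\kappa'<\kappa$, the convergence can be taken uniform on some $W_T$ with the weight $e^{\kappa'|y|}$.*

Choose $\kappa'<\kappa_1<\kappa_2<\kappa$. Theorem 2 gives a smooth datum $\mu=\sum_\beta\mu_\beta X_\beta$ of rate $\kappa_2$, where the $X_\beta$ form a basis of joint eigenvectors.

Take the squares of a fine grid which lie inside the sector $0<\arg z<2\pi/N$. In each square place disjoint closed discs, one for each $\beta$, with radius $r$ a fixed fraction of the side. On the disc labelled $\beta$, let $\tilde\mu=cX_\beta$, where $\pi r^2c$ is the integral of $\mu_\beta$ over the square. Set $\tilde\mu=0$ on the rest of the sector, and extend it by equivariance. For fine grids the $\tilde\mu$ are uniformly bounded data of rate $\kappa_1$, and they converge weakly to $\mu$.

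By the compactness of $\mathcal C$, each term of the Neumann series of (4.4) converges uniformly in $z$ at each $y$. So do its $y$-derivatives. On a common $W_T$, the series for $M-1$ and its derivatives have majorants $O(e^{-\kappa_1|y|})$ independent of the grid. This gives the weighted convergence of the fields.

It remains to identify the solution with datum $\tilde\mu$. On a disc with centre $w$, put $X_y=\Psi X_\beta\Psi^{-1}$, which is a holomorphic multiple of $X_\beta$. By (4.2), $M\exp(-c\,\overline{(z-w)}\,X_y)$ is holomorphic on the disc. Replace $M$ inside the disc by

$$M\exp\Big[c\Big(\frac{r^2}{z-w}-\overline{(z-w)}\Big)X_y\Big].$$

The exponent vanishes on the boundary circle. After doing this on all the discs we have a function meromorphic on the sphere, with the same $\Theta_\pm$. It satisfies (5.1) with the germs $-cr^2X_\beta/(z-w)$. By Theorem 4 and (6.2), its $\rho$ has the form (1.1).

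## 7 Examples for $sl(2)^{(1)}$

Let $H,e,f$ be the Chevalley basis of $sl(2)$. The principal gradation has $N=2$, $\mathfrak g_0=\mathbb CH$ and $\mathfrak g_1=\mathbb Ce\oplus\mathbb Cf$. The model treated in detail in [5] has $l=2$ and $E_\pm=mH$. We take $m>0$.

That model has chiral currents $\mathcal J$ and $\bar{\mathcal J}$, with $\partial_-\mathcal J=\partial_+\bar{\mathcal J}=0$. They are built from first derivatives of the Toda field and bilinears in the matter fields. In [5] they are set to zero by a gauge fixing, which makes the Noether and topological currents proportional. Under (2.2), each current tends to zero along the light rays on which it is constant. Both currents therefore vanish in $W$, and the proportionality follows from localization.

The same model contains a linear sector on which we can test our hypotheses. Put $b=1$, $F_1^+=\psi e$ and $F_1^-=\chi e$. Then (2.1) becomes

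$$\partial_2\psi=2m\chi,\qquad\partial_1\chi=2m\psi .$$

For a measure $\xi$ on $(0,\infty)$, a solution is

$$\psi=\int e^{-2m(py_1+y_2/p)}\,d\xi(p),\qquad\chi=\frac{\partial_2\psi}{2m}.$$

The first equation in (2.3) has the formal solution $\Theta_-=1+\vartheta e$, where

$$\vartheta=-z\sum_{j\ge0}\frac{(-\partial_1)^j\psi}{(2mz^2)^{j+1}},\qquad\vartheta\big|_{y=0}=-\frac1{2mz}\sum_{j\ge0}z^{-2j}\int p^j\,d\xi(p).\tag{7.1}$$

Any other formal solution is $\Theta_-D$, with $\partial_1D+mz^2[H,D]=0$. Looking at the leading off diagonal coefficient shows that $D$ is diagonal. Hence $\vartheta$ is the ratio of the entries $12$ and $22$ for every choice of $\Theta_-$.

First let $d\xi=dp$ on $[1,2]$. This solution is localized on the left, and

$$\vartheta\big|_{y=0}=-\frac z{2m}\log\frac{z^2-1}{z^2-2}.$$

The dressing is not rational. So localization at one end is not enough in Theorem 3.

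Next let $d\xi=\exp(-p^\gamma-p^{-\gamma})\,dp$, with $\gamma>0$. Suppose that $y_1\ge|y|/2$, and distinguish the cases $p\ge|y|^{-1/(\gamma+1)}$ and $p<|y|^{-1/(\gamma+1)}$. In the first $py_1\ge\frac12|y|^{\gamma/(\gamma+1)}$, and in the second $p^{-\gamma}\ge|y|^{\gamma/(\gamma+1)}$. The case $y_2\ge|y|/2$ is symmetric. It follows that the fields and all their derivatives are

$$O\big(\exp(-c|y|^{\gamma/(\gamma+1)})\big)\qquad\text{in }W.$$

However, $\xi$ is positive with unbounded support, so its moments grow faster than any exponential. The series (7.1) diverges, and no convergent dressing exists. Since $\gamma$ is arbitrary, Theorem 1 fails if $e^{-\kappa|y|}$ is replaced by $e^{-\kappa|y|^s}$, for any $s<1$.

Finally, the case $l=1$ contains the sine-Gordon equation $\varphi_{tt}-\varphi_{xx}+\sin\varphi=0$. Its well known double pole solution [24]

$$\varphi=4\arctan\frac t{\cosh x}$$

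decays exponentially in every spacelike wedge. It is therefore a soliton solution in the sense of section 5. The fields obtained from (6.2) are rational in exponentials alone, whereas $e^{i\varphi}$ is not. So the derivatives of vertex operators in (6.3), and the limit in Theorem 5, cannot be omitted.

## 8 Conclusions

For the affine Toda models coupled to matter, the structures usually assumed in constructing solitons follow from localization. Exponential decay in one wedge puts a solution in the orbit of the vacuum, and such solutions are classified by the data $\mu$ modulo (4.3). Decay in two overlapping wedges leaves finitely many poles, finitely many vertex operators, and tau-functions which truncate at every level. This proves the orbit conjecture of [4, 5] for these models. The conjectured form (1.1) of $\rho$ must be enlarged to (6.3), and it is dense for semisimple vacua.

Some questions remain open. Theorem 3 is proved for vacua with vanishing matter fields, since it uses that $\mathfrak n(z)$ is constant along rays. We have not determined which rational dressings are regular and localized on the right. Nor do our arguments cover the hierarchies of mKdV type, because the compactness of $K_\kappa$ relies on having one flow of positive grade and one of negative grade.
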